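\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nott}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}


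\title[Just infinite groups and arithmetically profinite extensions]{Just infinite groups and arithmetically \\ profinite extensions of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every just infinite pro-$p$ group, and every pro-$p$ group of finite width, is the Galois group of a totally ramified arithmetically profinite extension of some finite extension of $\Qp$. This applies to the Nottingham group, for which the question was raised by Fesenko. If $p \neq 2$, that group can be realized over any finite extension of $\Qp$. We also prove that a pro-$p$ group is the Galois group of a deeply ramified extension of a $p$-adic field if and only if it is infinite and finitely generated. The proofs use an estimate for the poles of unipotent $(\phi,\Gamma)$-modules, the Magnus expansion of elements of ramification groups, and a theorem of Zelmanov on Lie algebras.
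\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $p$ be a prime number, let $K$ be a \emph{$p$-adic field} (a finite extension of $\Qp$), and let $L/K$ be a Galois extension. Its Galois group $G$ carries the ramification filtration $\{G^u\}_{u \geq 0}$ in the upper numbering. The extension is \emph{deeply ramified} if $G^u \neq \{1\}$ for all $u$, and \emph{arithmetically profinite} (APF) if $G^u$ is open for all $u$. The first condition is the one that is needed for the Kummer theory of \cite{CG}, and the second one for the theory of the field of norms of \cite{W83}. The main source of examples is Sen's theorem (see \cite{Sen}): a totally ramified extension whose Galois group is $p$-adic analytic is APF. We are interested here in finding out which other pro-$p$ groups occur.

Over $\Fp\dpar{X}$, Fesenko shows in \S 5 of \cite{Fes} that every countably based pro-$p$ group is the Galois group of an APF extension. The extension is built one step at a time, and each step is twisted by a character of order $p$ with a very large conductor. This cannot be done over a $p$-adic field, which has only finitely many characters of order $p$.

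Recall that a pro-$p$ group is \emph{just infinite} if it is infinite and its nontrivial closed normal subgroups are all open. A basic non-analytic example is the \emph{Nottingham group} $\Nott$ of the automorphisms $\sigma$ of $\Fp\dcroc{t}$ such that $\sigma(t) \equiv t \bmod t^2$. In \S 7 of \cite{Fes}, Fesenko adapts Sen's argument to certain just infinite subgroups of $\Nott$ whose commutators are unusually small. This gives APF extensions of $p$-adic fields that answer a question of Coates and Greenberg. Further non-analytic examples are constructed in \cite{Sau}. Fesenko also asks whether finitely generated free pro-$p$ groups occur in characteristic zero. He points out that this would give a realization of every finitely generated pro-$p$ group, and notably of $\Nott$ itself (see the ends of \S 5 and \S 7 of \cite{Fes}). To our knowledge, the case of $\Nott$ has remained open. We prove the following, in which quotients are counted by their kernels.

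\begin{enonce*}{Theorem A}
Let $G$ be a finitely generated pro-$p$ group that has only finitely many just infinite quotients that are not $p$-adic analytic. There exist a $p$-adic field $K$ and a totally ramified APF extension $L/K$ with Galois group $G$. This applies in particular if $G$ is just infinite, or if $G$ has finite width.
\end{enonce*}

This is theorem \ref{apf} and proposition \ref{width}. The hypothesis excludes the free groups of rank $\geq 2$, and we do not treat Fesenko's question for them. For deeply ramified extensions, no such hypothesis is needed and we get a complete answer (theorem \ref{deep}).

\begin{enonce*}{Theorem B}
A pro-$p$ group is the Galois group of a deeply ramified extension of some $p$-adic field if and only if it is infinite and finitely generated.
\end{enonce*}

Here is an outline of the proofs. Let $K_0 = \Qp(\mu_q)$, where $q$ is a large power of $p$, and let $e=[K_0:\Qp]$. The absolute Galois group of $K_0$ has a free pro-$p$ quotient $F$, with basis $z,x_1,\dots,x_d$. We can think of the elements of $F^u$ as words in these letters, and the problem is to substitute elements of $G$ in such a way that, for every $u$, one of these words survives. We use very little about the words. Let $u_k = q+ke$. By class field theory, we can arrange for $F^{u_k}$ to contain a word $\sigma_k$ in which $z$ has total exponent $p^k$. By bounding the poles of $(\phi,\Gamma)$-modules, we show that the Magnus expansion of $\sigma_k-1$ has no terms of degree $< p^k-1$. In nilpotency class $<p$, much finer information is given by Abrashkin's work (see \cite{Abr}), but we need an estimate whose error does not depend on the class.

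We then restrict to the subgroup of index $p^n$ of $F$ that is generated by $z^{p^n}$ and the conjugates of the $x_l$. We send $z^{p^n}$ to some $g \in G$, and the conjugates of the $x_l$ to generators of $G$. If $n$ is large, this makes the letter $z$ count for much less than the other ones, so that $z^{p^k}$ becomes the dominant term of $\sigma_k$ for all $k$ at once. This shows that $\sigma_k$ survives, provided that $g$ is \emph{regular}, by which we mean that the leading term of $g-1$ in the graded group algebra of $G$ is not nilpotent.

If $G$ has no regular elements, we show instead that a generic $g$ works. Otherwise, one of the words vanishes on an open set by Baire's theorem. The Lie algebra of $G$ then satisfies a polynomial identity, as in \cite{WZ}, and a theorem of Zelmanov (see \cite{Zel}) forces $G$ to be finite.

In theorems A and B, the field $K$ depends on $G$. For the Nottingham group, we can either prescribe $K$, or obtain an analogue of Sen's comparison between the ramification filtration and the Lie filtration. If $\sigma \in \Nott$, let $i(\sigma) = \val_t(\sigma(t)-t)-1$ be its depth. Let $e_K$ denote the absolute ramification index of $K$.

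\begin{enonce*}{Theorem C}
If $p \neq 2$, then every $p$-adic field has an APF extension with Galois group $\Nott$. For every $p$, there exist a $p$-adic field $K$, a totally ramified APF extension of $K$ with Galois group $\Nott$, and $v_0 \geq 0$, such that for all $j \geq 0$ the least depth of an element of $\Nott^{v_0+je_K}$ is $p^{j+1}$.
\end{enonce*}

Theorem C is proved in \S \ref{nottsec}, and does not depend on Zelmanov's theorem.

Throughout, subgroups of profinite groups are closed, homomorphisms are continuous, and generators are topological generators. We write $G_K$ for the absolute Galois group of a field $K$. Ramification groups are numbered as in chapter IV of \cite{Ser}, and the Herbrand functions are denoted by $\Phi_{L/K}$ and $\Psi_{L/K}$.

\section{$\phi$-modules and ramification}
\label{phisec}

Let $E = \Fp\dpar{X}$ and $E^+ = \Fp\dcroc{X}$. Let $\val_X$ be the valuation on $E^{\sep}$ such that $\val_X(X)=1$, and let $\phi$ be the map $x \mapsto x^p$. We apply $\phi$ to vectors and matrices entry by entry, and their valuation is the least valuation of an entry.

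If $V$ is an $\Fp$-representation of $G_E$ of finite dimension $m$, let $\dfont(V) = (E^{\sep} \otimes_{\Fp} V)^{G_E}$ be its $\phi$-module (see \cite{F90}). The functor $\dfont$ is exact. If $A$ is the matrix of $\phi$ in a basis of $\dfont(V)$, so that $\phi(e_j) = \sum_i A_{ij} e_i$, then the dual of $V$ is the space of row vectors $x \in (E^{\sep})^m$ such that $\phi(x) = xA$.

The following is a characteristic $p$ version of Fontaine's ramification bound from \cite{F85}. Results of this kind are well-known, see for instance \cite{Hat} and \cite{Cou}. We give a short proof, which is a form of the connectedness argument that underlies \cite{AS}.

\begin{prop}\label{font}
Let $h \geq 0$ be an integer such that $A$ and $X^h A^{-1}$ have their entries in $E^+$. If $v \geq 0$ and $v+1 > ph/(p-1)$, then $G_E^v$ acts trivially on $V$.
\end{prop}

\begin{proof}
If $\phi(x)=xA$ and $x \neq 0$, then $p \val_X(x) \geq \val_X(x) \geq p\val_X(x)-h$, so that
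\begin{equation}\label{solval}
0 \leq \val_X(x) \leq h/(p-1).
\end{equation}
Let $L/E$ be the finite Galois extension cut out by $V$. Write $\OO_L = E^+[\pi]$, and let $f(U) \in E^+[U]$ be the minimal polynomial of $\pi$. Suppose that $\sigma \in \Gal(L/E)^v$ is nontrivial, and let $y = \pi + (\sigma(\pi)-\pi)T \in \OO_L[T]$. We extend $\val_X$ to $\OO_L[T]$ by the Gauss valuation. Let $i_L(\tau) = \val_L(\tau(\pi)-\pi)$. By lemma 3 of \S IV.3 of \cite{Ser}, we have
\[ \val_X(f(y)) = \frac{1}{e_{L/E}} \sum_{\tau \in \Gal(L/E)} \min(i_L(\tau),i_L(\sigma)) = \Phi_{L/E}(i_L(\sigma)-1)+1 \geq v+1. \]

Let $x$ be a solution of $\phi(x)=xA$. By (\ref{solval}), we can write $x = Q(\pi)$ with $Q \in E^+[U]^m$. The vector $\phi(Q)-QA$ vanishes at $\pi$, and is therefore divisible by $f$. If we let $\delta(T) = Q(y)-Q(\pi) = \sum_{j \geq 1} \delta_j T^j$, this implies that $\val_X(\phi(\delta)-\delta A) \geq v+1$. Set $\delta_{j/p}=0$ if $p \nmid j$. The coefficient of $T^j$ in $\phi(\delta)-\delta A$ is $\phi(\delta_{j/p})-\delta_j A$, so that
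\[ \val_X(\delta_j) \geq \min(v+1, p \val_X(\delta_{j/p}))-h. \]
By induction, $\val_X(\delta_j) > h/(p-1)$ for all $j \geq 1$. The vector $\delta(1) = \sigma(x)-x$ is then a solution of valuation $> h/(p-1)$, and it is zero by (\ref{solval}). This holds for every $x$, which contradicts the fact that $\sigma \neq 1$.
\end{proof}

\section{Unipotent representations}
\label{unipsec}

Let $q \geq 3$ be a power of $p$, let $K_0 = \Qp(\mu_q)$, and let $e = q-q/p$ be the degree of $K_0/\Qp$. For $k \geq 0$, let
\[ u_k = q+ke. \]
Let $K_{\cyc} = \Qp(\mu_{p^\infty})$ and $H = G_{K_{\cyc}}$, and let $\gamma \in \Gal(K_{\cyc}/K_0)$ be the element whose cyclotomic character is $1+q$. The field of norms of $K_{\cyc}/K_0$ is $E$, so that $H = G_E$, and $\gamma$ acts on $E$ by $\gamma(1+X) = (1+X)(1+X^q)$. If $V$ is an $\Fp$-representation of $G_{K_0}$, then $\dfont(V)$ has a semilinear action of $\gamma$ that commutes with $\phi$ (see \cite{W83} and \cite{F90}).

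Every $a \in E$ can be written uniquely as $a = \sum_{i=0}^{p-1} (1+X)^i \phi(a_i)$. If $s \in \ZZ$, then $a \in X^{ps}E^+$ if and only if $a_i \in X^s E^+$ for all $i$. As usual, we let $\psi(a) = a_0$. We have $\psi \circ \phi = \mathrm{Id}$, and if $\val_X(a) \leq -2$, then $\val_X(\psi(a)) > \val_X(a)$. The formula
\begin{equation}\label{gamdec}
\gamma(a) = \sum_{i=0}^{p-1} (1+X)^i \phi\left( (1+X^{q/p})^i \gamma(a_i) \right)
\end{equation}
shows that $\psi$ commutes with $\gamma$. The next lemma is an explicit form of the invertibility of $\gamma-1$ on the kernel of $\psi$, for which see \cite{Her} and \cite{CC}.

\begin{lemm}\label{poles}
Let $s \geq 1$ be an integer. If $a,c \in E$ and $(\gamma-1)a-(\phi-1)c \in X^{-ps}E^+$, then there exists $y \in E$ such that $a+(\phi-1)y \in X^{-ps-q}E^+$ and $c+(\gamma-1)y \in X^{-s}E^+$.
\end{lemm}

\begin{proof}
Adding $((\phi-1)y,(\gamma-1)y)$ to $(a,c)$ does not change $b = (\gamma-1)a-(\phi-1)c$. If we take $y=-\psi(a)$, this replaces $\psi(a)$ by $\psi^2(a)$. After finitely many such steps, we have $\psi(a) \in X^{-1}E^+$. We show that $a$ and $c$ then satisfy the required bounds.

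We have $c-\psi(c) = (\gamma-1)\psi(a)-\psi(b) \in X^{-s}E^+$. If $\val_X(c) < -s$, then $\val_X(c) \leq -2$ and $c-\psi(c)$ has the same valuation as $c$, which is impossible. Hence $c \in X^{-s}E^+$, and therefore $(\gamma-1)a \in X^{-ps}E^+$. By (\ref{gamdec}), this means that
\[ (1+X^{q/p})^i \gamma(a_i)-a_i \in X^{-s}E^+ \]
for all $i$. We have $\val_X(\gamma(a_i)-a_i) \geq \val_X(a_i)+q-1$, and $q-1>q/p$ since $q \geq 3$. If $1 \leq i \leq p-1$, the element above therefore has valuation $\val_X(a_i)+q/p$, so that $a_i \in X^{-s-q/p}E^+$. The same is true of $a_0=\psi(a)$, and the lemma follows.
\end{proof}

We say that $V$ is \emph{unipotent of length $\leq N$} if it has a filtration $0 = V_0 \subset \cdots \subset V_N = V$ by subrepresentations such that the action on each $V_{i+1}/V_i$ is trivial.

\begin{prop}\label{height}
Let $V$ be an $\Fp$-representation of $G_{K_0}$ that is unipotent of length $\leq N$. If $v \geq 0$ and $v+1 > (q+p)(N-1)$, then $G_E^v$ acts trivially on $V$.
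\end{prop}

\begin{proof}
For $0 \leq \ell \leq N-1$, lift a basis of $V_{\ell+1}/V_\ell$ to $\dfont(V_{\ell+1})$. This gives a basis $\{e_i\}$ of $\dfont(V)$, in which each $e_i$ has a level $\ell(i)$. Say that a matrix has degree $n$ if its $(i,j)$ entry vanishes unless $\ell(j)-\ell(i)=n$. The matrices of $\phi$ and $\gamma$ are of the form $A = 1+\sum_{n \geq 1} A_n$ and $C = 1+\sum_{n \geq 1} C_n$, with $A_n$ and $C_n$ of degree $n$. The relation $A\phi(C) = C\gamma(A)$ reads
\begin{equation}\label{comm}
(\gamma-1)A_n-(\phi-1)C_n = \sum_{i=1}^{n-1} \left( A_i \phi(C_{n-i})-C_{n-i}\gamma(A_i) \right).
\end{equation}

Let $r = 1+q/p$ and $s_n = rn-q/p$, so that $s_n \geq 1$ if $n \geq 1$. We show by induction on $n$ that the basis can be chosen in such a way that $\val_X(A_n) \geq -prn$ and $\val_X(C_n) \geq -s_n$. If this holds in degrees $<n$, then the right hand side of (\ref{comm}) has valuation $\geq -ps_n$, because $ri+s_{n-i}=s_n$. By applying lemma \ref{poles} to each entry, we get a matrix $Y$ of degree $n$ such that
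\[ \val_X(A_n+(\phi-1)Y) \geq -ps_n-q = -prn \quad\text{and}\quad \val_X(C_n+(\gamma-1)Y) \geq -s_n. \]
The change of basis with matrix $1+Y$ adds $(\phi-1)Y$ to $A_n$ and $(\gamma-1)Y$ to $C_n$, and has no effect in lower degrees. This completes the induction.

Let $\Delta$ be the diagonal matrix whose entries are the $X^{r\ell(i)}$. In the basis $\{X^{r\ell(i)}e_i\}$, the matrix of $\phi$ is $\Delta^{p-1} \cdot (\Delta^{-p}A\Delta^p)$. The second factor is unipotent and has its entries in $E^+$. We can therefore apply proposition \ref{font} with $h=(p-1)r(N-1)$, and we have $ph/(p-1) = (q+p)(N-1)$.
\end{proof}

\begin{coro}\label{unip}
If $V$ is unipotent of length $\leq p^k$, then $G_{K_0}^{u_k} \cap H$ acts trivially on $V$.
\end{coro}

\begin{proof}
By corollary 3.3.6 of \cite{W83}, we have $G_{K_0}^u \cap H = G_E^{\Psi(u)}$ where $\Psi = \Psi_{K_{\cyc}/K_0}$. The ramification of cyclotomic fields is computed in \S IV.4 of \cite{Ser}: the upper breaks of $K_{\cyc}/K_0$ are the numbers $u_k-1$, we have $\Psi(u_k-1) = qp^k-1$, and $\Psi$ has slope $p^{k+1}$ between $u_k-1$ and $u_{k+1}-1$. Hence $\Psi(u_k)+1 = (q+p)p^k$, and proposition \ref{height} applies.
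\end{proof}

\section{Free quotients of the Galois group}
\label{freesec}

We first recall the structure of the maximal pro-$p$ quotient $\calG$ of $G_K$, where $K$ is a $p$-adic field of degree $m$ (see theorems 7.5.11 and 7.5.12 of \cite{NSW}). If $\mu_p \not\subset K$, then $\calG$ is free of rank $m+1$ by a theorem of Shafarevich. If $K$ contains exactly $q$ roots of unity of $p$-power order, and $q \geq 3$, then by a theorem of Demushkin, $\calG$ has generators $y_1,\dots,y_{m+2}$ and the single relation
\begin{equation}\label{demu}
y_1^q [y_1,y_2] [y_3,y_4] \cdots [y_{m+1},y_{m+2}] = 1.
\end{equation}
In this case, if we kill $y_1$ as well as one generator in each of the other pairs, we get a free quotient of rank $m/2+1$.

Take $d \geq 1$, and let $F$ be the free pro-$p$ group on $z,x_1,\dots,x_d$. Let $\eta : F \to \Zp$ be defined by $\eta(z)=1$ and $\eta(x_l)=0$. The algebra $\Fp\dcroc{F}$ is the algebra of power series in the noncommuting variables $Z=z-1$ and $X_l = x_l-1$, and the series attached to an element of $F$ is its Magnus expansion. Let $I_F$ be the augmentation ideal.

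\begin{theo}\label{free}
If $q$ is such that $e \geq 2d+2$, there exists a surjection $G_{K_0} \to F$ with the following properties, where $F^u$ denotes the image of $G_{K_0}^u$.
\begin{enumerate}
\item[(i)] The corresponding extension of $K_0$ is totally ramified;
\item[(ii)] $\eta(F^{u_k}) = p^k \Zp$ for all $k \geq 0$;
\item[(iii)] if $\sigma \in F^{u_k}$, then $\sigma-1 \in I_F^{p^k-1}$.
\end{enumerate}
\end{theo}

\begin{proof}
We use the presentation (\ref{demu}) for $K=K_0$. By local class field theory, $\calG^{\ab}$ is the pro-$p$ completion of $K_0^\times$, and its ramification group of integer index $u \geq 1$ is the group $U^u$ of units of level $u$. Its torsion subgroup is $\mu_q$, and is generated by the image of $y_1$.

Let $\alpha = 1+(\zeta_p-1)^p \in U^q$. After division by $(\zeta_p-1)^p$, the equation $(1+(\zeta_p-1)T)^p=\alpha$ reduces to $T^p-T=1$, so that $K_0(\alpha^{1/p})/K_0$ is unramified of degree $p$. Since $K_0(\mu_{pq})/K_0$ is totally ramified, we have $\alpha \notin \mu_q \cdot (K_0^\times)^p$. There is therefore some $j \geq 2$ such that the character $\eta : \calG \to \Zp$ that sends $y_j$ to $1$, and the other generators to $0$, satisfies $\eta(U^q)=\Zp$. The $p$-th power map sends $U^u$ onto $U^{u+e}$ if $u>e/(p-1)$, so that $\eta(U^{u_k}) = p^k\Zp$.

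Choose a free quotient of $\calG$ of rank $e/2+1$ as above, without killing $y_j$, and let $z=y_j$. If this quotient has a nonzero unramified character $\nu$ with values in $\Fp$, then $\nu$ is unique up to a scalar, and is not a multiple of the ramified character $\eta \bmod p$. Hence $\nu$ is nonzero on a basis element other than $z$, and we kill that element too. The resulting free group has no nonzero unramified character, and it has at least $e/2-1 \geq d$ basis elements besides $z$. By keeping only $d$ of them, we get a surjection $G_{K_0} \to F$ that satisfies (i) and (ii).

We now prove (iii). The representation $V = \Fp\dcroc{F}/I_F^{p^k}$ is unipotent of length $\leq p^k$. The commutator of an element of $G_{K_0}^{u_k}$ and an element of $G_{K_0}$ belongs to $G_{K_0}^{u_k} \cap H$. By corollary \ref{unip}, the image of $\sigma \in F^{u_k}$ in the algebra $V$ is therefore central. If the lowest homogeneous part of $\sigma-1$ had degree $\leq p^k-2$, it would commute with both $Z$ and $X_1$ in the free algebra. This is impossible, since its degree is $\geq 1$ and a homogeneous polynomial that commutes with a variable is a scalar multiple of a power of that variable.
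\end{proof}

From now on, we fix such a surjection. For $n \geq 0$, let $F_n = \eta^{-1}(p^n\Zp)$ and let $K_n$ be the corresponding extension of $K_0$. It is totally ramified over $\Qp$, of degree $p^n e$. By Schreier's theorem, $F_n$ is the free pro-$p$ group on $z^{p^n}$ and the $z^{-i}x_l z^i$, with $0 \leq i < p^n$ and $1 \leq l \leq d$.

\begin{defi}\label{defrho}
If $G$ is a pro-$p$ group and $g,g_1,\dots,g_d \in G$, let $\rho_g : F_n \to G$ be the homomorphism such that $\rho_g(z^{p^n}) = g$ and $\rho_g(z^{-i}x_l z^i) = g_l$ for $0 \leq i < p^n$. We also view $\rho_g$ as a homomorphism $G_{K_n} \to G$.
\end{defi}

\begin{lemm}\label{renum}
If $v_0 = \Psi_{K_n/K_0}(u_n)$ and $j \geq 0$, the image of $G_{K_n}^{v_0+je_{K_n}}$ in $F_n$ is $F^{u_{n+j}}$.
\end{lemm}

\begin{proof}
If $u \geq u_n$, then $G_{K_0}^u \subset G_{K_n}$ by (ii) of theorem \ref{free}. In this range, $G_{K_0}^u$ is therefore the ramification group of $G_{K_n}$ of index $\Psi_{K_n/K_0}(u)$, and $\Psi_{K_n/K_0}$ has slope $p^n$.
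\end{proof}

\section{Regular elements}
\label{regsec}

In this {\S}, we give a condition on $g$ which implies that $\rho_g$ is nontrivial on all the ramification groups, whatever the $g_l$ are.

Let $G$ be a pro-$p$ group. By a \emph{filtered $G$-module}, we mean an $\Fp$-representation $W$ of $G$, with a filtration $W = W_0 \supset W_1 \supset \cdots$ by stable subspaces of finite codimension, such that $W = \varprojlim W/W_i$ and such that $G$ acts continuously on each $W/W_i$ and trivially on each $W_i/W_{i+1}$. If $y \in W$, let $\val(y)$ be the supremum of the $i$ such that $y \in W_i$. We say that an operator $S$ \emph{raises valuations by $c$} if $\val(Sy) \geq \val(y)+c$ for all $y$.

\begin{prop}\label{domin}
Let $W$ be a filtered $G$-module, and suppose that $g-1$ raises valuations by an integer $a \geq 1$ such that $2a<p^n$. If $j \geq 0$ and $\sigma \in F^{u_{n+j}}$, and if we write $\eta(\sigma) = p^{n+j}b$ with $b \in \Zp$, then $\rho_g(\sigma)-g^{p^j b}$ raises valuations by $ap^j+1$.
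\end{prop}

\begin{proof}
Let $F_n$ act on $W$ through $\rho_g$, and let $M = \bigoplus_{0 \leq i < p^n} z^i \otimes W$ be the induced representation of $F$. It is a profinite $\Fp\dcroc{F}$-module. If $0 \leq i < p^n$, then $x_l(z^i \otimes y) = z^i \otimes g_l y$. For $i$ in this range, the $z^i$ and the $Z^i$ have the same $\Fp$-span, and moreover $Z^{p^n} = z^{p^n}-1$. We therefore have $M = \bigoplus_{0 \leq i < p^n} Z^i \otimes W$, with
\begin{align*}
X_l (Z^i \otimes y) & = Z^i \otimes (g_l-1)y, \\
Z (Z^i \otimes y) & = Z^{i+1} \otimes y \quad\text{if $i<p^n-1$}, \\
Z (Z^{p^n-1} \otimes y) & = 1 \otimes (g-1)y.
\end{align*}
Let $\eps = a/p^n$, so that $\eps<1/2$, and define $\val(\sum_i Z^i \otimes y_i) = \min_i (i\eps+\val(y_i))$. By the formulas above, $Z$ raises valuations on $M$ by $\eps$, while each $X_l$ raises them by $1$.

Let $k=n+j$. Setting $X_1=\cdots=X_d=0$ in the Magnus expansion of $\sigma$ gives $z^{\eta(\sigma)}$. By (iii) of theorem \ref{free}, $\sigma-z^{\eta(\sigma)}$ is therefore a convergent linear combination of monomials of length $\geq p^k-1$, each of which contains some $X_l$. Such a monomial raises valuations by
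\[ 1+(p^k-2)\eps = ap^j+(1-2\eps) > ap^j. \]
The proposition follows, since $(\sigma-z^{\eta(\sigma)})(1 \otimes y) = 1 \otimes (\rho_g(\sigma)-g^{p^jb})y$ and valuations on $W$ are integers.
\end{proof}

Suppose now that $G$ is finitely generated. Let $R = \Fp\dcroc{G}$, let $I$ be its augmentation ideal, and let $\gr R = \bigoplus_{i \geq 0} I^i/I^{i+1}$. The ideals $I^i$ are open and $R = \varprojlim R/I^i$. The groups $G_i = G \cap (1+I^i)$ form the Zassenhaus filtration of $G$, and are a basis of neighborhoods of $1$ (see \cite{DDMS} for all this). If $g \neq 1$, its \emph{degree} is the integer $a$ such that $g \in G_a \setminus G_{a+1}$, and its \emph{leading term} is the class of $g-1$ in $I^a/I^{a+1}$.

\begin{defi}\label{defreg}
An element $g \neq 1$ is \emph{regular} if its leading term is not nilpotent in $\gr R$.
\end{defi}

If $g$ is regular of degree $a$, then so is every element of $gG_{a+1}$. Since $g^{p^j}-1 = (g-1)^{p^j}$, the element $g^{p^j}$ is then regular of degree $ap^j$.

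\begin{coro}\label{regdeep}
If $g$ is regular of degree $a$ and $2a<p^n$, then $\rho_g(F^{u_{n+j}}) \neq \{1\}$ for all $j \geq 0$.
\end{coro}

\begin{proof}
Take $\sigma \in F^{u_{n+j}}$ such that $\eta(\sigma) = p^{n+j}$. Proposition \ref{domin}, applied to $W=R$ with the $I$-adic filtration, gives $\rho_g(\sigma) \equiv g^{p^j} \bmod I^{ap^j+1}$. Since $g^{p^j}$ has degree $ap^j$, we have $\rho_g(\sigma) \neq 1$.
\end{proof}

\section{Groups without regular elements}
\label{nilsec}

We keep assuming that $G$ is a finitely generated pro-$p$ group. Let $\lie_i \subset I^i/I^{i+1}$ be the set of the classes of the $g-1$ with $g \in G_i$. It is a subspace, and $\lie = \bigoplus_{i \geq 1} \lie_i$ is a graded Lie subalgebra of $\gr R$. The algebra $\gr R$ is generated by the finite dimensional space $\lie_1 = I/I^2$. The group $G$ has no regular elements if and only if all the homogeneous elements of $\lie$ are nilpotent in $\gr R$.

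Recall that a Lie algebra satisfies a \emph{polynomial identity} if some nonzero element of a free Lie algebra vanishes identically on it. The following is theorem 1.1 of \cite{Zel}.

\begin{theo}\label{zelm}
Let $\mathfrak{h}$ be a Lie algebra over a field, generated by a finite set $\Sigma$. If $\mathfrak{h}$ satisfies a polynomial identity, and if the elements of $\Sigma$ and all their iterated commutators are $\ad$-nilpotent, then $\mathfrak{h}$ is nilpotent.
\end{theo}

Wilson and Zelmanov prove in \cite{WZ} that a group law which holds on cosets gives rise to a polynomial identity. The first half of the next proof is their linearization method, which takes a simple form for the words that we need.

\begin{prop}\label{nodense}
Suppose that $G$ is infinite and has no regular elements. Let $w$ be an element of the free pro-$p$ group on $y,x_1,\dots,x_d$ such that $w(y,1,\dots,1) = y^N$, where $N$ is a power of $p$. If $g_1,\dots,g_d \in G$, then the closed set of the $g \in G$ such that $w(g,g_1,\dots,g_d)=1$ has empty interior.
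\end{prop}

\begin{proof}
Suppose that there exist $g \in G$ and $s \geq 1$ such that $w(gh,g_1,\dots,g_d)=1$ for all $h \in G_s$. We add free generators $t_1,\dots,t_N$, and let $T_i = t_i-1$. If $J \subset \{1,\dots,N\}$, let $t_J$ be the product of the $t_i$ with $i \in J$, taken in increasing order. Consider the power series
\[ S = \sum_{J} (-1)^{N-|J|} \, w(yt_J,x_1,\dots,x_d). \]
The term of index $J$ is obtained from $w(yt_1 \cdots t_N,x_1,\dots,x_d)$ by setting $T_i=0$ for $i \notin J$. By inclusion-exclusion, $S$ is the sum of those terms of the expansion of $w(yt_1 \cdots t_N,x_1,\dots,x_d)$ in which every $T_i$ occurs. The terms of length $N$ of $S$ involve no other variable, so that they can be read off from $w(t_1 \cdots t_N,1,\dots,1) = 1+(t_1 \cdots t_N-1)^N$. Their sum is $\sum_{\tau \in \mathfrak{S}_N} T_{\tau(1)} \cdots T_{\tau(N)}$.

Take $h_i \in G_{a_i}$ with $a_i \geq s$, and let $\xi_i \in \lie_{a_i}$ be the class of $h_i-1$. The substitution $y=g$, $x_l=g_l$ and $t_i=h_i$ sends $S$ to $\sum_J (-1)^{N-|J|} = 0$. It sends the terms of length $>N$ of $S$ into $I^{a_1+\cdots+a_N+1}$. We therefore have
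\[ \sum_{\tau \in \mathfrak{S}_N} \xi_{\tau(1)} \cdots \xi_{\tau(N)} = 0 \]
in $\gr R$, and by multilinearity this holds for all $\xi_1,\dots,\xi_N \in \bigoplus_{i \geq s} \lie_i$.

In an associative $\Fp$-algebra, we have $\ad(\xi^N) = \ad(\xi)^N$. Apply this to $\xi = \sum_i \lambda_i \xi_i$, where the $\lambda_i$ are central indeterminates. The coefficient of $\lambda_1 \cdots \lambda_N$ gives $\sum_\tau \ad(\xi_{\tau(1)}) \cdots \ad(\xi_{\tau(N)}) = 0$. If $c_i$ denotes the left-normed commutator of $s$ variables $Y_{i,1},\dots,Y_{i,s}$, then the Lie polynomial
\[ \sum_{\tau \in \mathfrak{S}_N} \ad(c_{\tau(1)}) \cdots \ad(c_{\tau(N)})(Y_0) \]
therefore vanishes on $\lie$. This polynomial is nonzero, since the coefficient of the monomial $Y_{1,1} \cdots Y_{1,s} Y_{2,1} \cdots Y_{N,s} Y_0$ in its associative expansion is $1$.

Let $\mathfrak{h}$ be the Lie subalgebra of $\lie$ generated by a basis $\Sigma$ of $\lie_1$. The iterated commutators of elements of $\Sigma$ are homogeneous. They are therefore nilpotent in $\gr R$, and hence $\ad$-nilpotent. By theorem \ref{zelm}, $\mathfrak{h}$ is nilpotent, so that it has a finite basis $\beta_1,\dots,\beta_m$ of homogeneous elements. Since $\mathfrak{h}$ generates $\gr R$, the ordered monomials $\beta_1^{i_1} \cdots \beta_m^{i_m}$ span $\gr R$. Each $\beta_i$ is nilpotent, so that $\gr R$ is finite. This implies that $R$ is finite, which contradicts the fact that $G$ is infinite.
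\end{proof}

\section{Construction of the extensions}
\label{mainsec}

We now combine the results of the last two sections to prove theorems A and B.

\begin{prop}\label{simult}
Let $G$ be a finitely generated pro-$p$ group, and let $Q_1,\dots,Q_s$ be infinite quotients of $G$. Suppose that some $g_0 \in G$ has a regular image in each of the $Q_i$ that have regular elements. There exist a totally ramified finite extension $K/\Qp$ and a totally ramified extension $L/K$ with Galois group $G$, such that the subextensions with groups $Q_1,\dots,Q_s$ are all deeply ramified.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_d$ be generators of $G$, and take $K_0$ and $F$ as in theorem \ref{free}. Let $n$ be such that $p^n$ is more than twice the degree of each regular image of $g_0$. There is an open neighborhood $\Omega$ of $g_0$ on which these images remain regular of the same degree. If $g \in \Omega$, then $\rho_g : G_{K_n} \to G$ is surjective and defines a totally ramified extension of $K=K_n$. By corollary \ref{regdeep} and lemma \ref{renum}, the subextension with group $Q_i$ is deeply ramified whenever $Q_i$ has regular elements.

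For each $j \geq 0$, choose $\sigma \in F^{u_{n+j}}$ such that $\eta(\sigma) = p^{n+j}$. Let $w_j$ be its image in the free pro-$p$ group on $y,x_1,\dots,x_d$ under the map that sends $z^{p^n}$ to $y$ and $z^{-i}x_l z^i$ to $x_l$ for $0 \leq i < p^n$. We have $\rho_g(\sigma) = w_j(g,g_1,\dots,g_d)$ and $w_j(y,1,\dots,1) = y^{p^j}$. If $Q_i$ has no regular elements, let $B_{i,j}$ be the set of the $g \in G$ such that $w_j(g,g_1,\dots,g_d)$ has trivial image in $Q_i$. The map $G \to Q_i$ is open, so that $B_{i,j}$ is a closed set with empty interior by proposition \ref{nodense}. By Baire's theorem, some $g \in \Omega$ belongs to none of the $B_{i,j}$. For this $g$, the remaining subextensions are also deeply ramified.
\end{proof}

\begin{theo}\label{deep}
A pro-$p$ group $G$ is the Galois group of a deeply ramified extension of some $p$-adic field if and only if it is infinite and finitely generated. The extension can then be chosen to be totally ramified.
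\end{theo}

\begin{proof}
The conditions are necessary, because a finite extension is not deeply ramified and $\Hom(G_K,\Fp)$ is finite. For the converse, apply proposition \ref{simult} with $s=1$ and $Q_1=G$.
\end{proof}

If $G$ is just infinite, a deeply ramified extension with group $G$ is APF, so that theorem \ref{deep} already gives theorem A in this case. In general, we need to separate the just infinite quotients from one another.

\begin{lemm}\label{indep}
Let $G$ be a finitely generated pro-$p$ group, and let $N_1,\dots,N_s$ be distinct normal subgroups such that each $Q_i = G/N_i$ is just infinite and not $p$-adic analytic. The image $M_i$ of $\bigcap_{j \neq i} N_j$ in $Q_i$ is open.
\end{lemm}

\begin{proof}
If $j \neq i$, then $N_j \not\subset N_i$ since $Q_j$ has no infinite proper quotient. The image of $N_j$ in $Q_i$ is therefore open. The group $Q_i$ is finitely generated and not analytic, so that it has no open abelian subgroup. The commutator of two open normal subgroups of $Q_i$ is hence nontrivial, and therefore open. If two normal subgroups $N$ and $N'$ of $G$ have open images in $Q_i$, the same is then true of $N \cap N'$, which contains $[N,N']$. The lemma follows by induction.
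\end{proof}

\begin{theo}\label{apf}
Let $G$ be a finitely generated pro-$p$ group with only finitely many non-analytic just infinite quotients. There exist a totally ramified finite extension $K/\Qp$ and a totally ramified APF extension $L/K$ with Galois group $G$.
\end{theo}

\begin{proof}
Let $Q_1,\dots,Q_s$ be these quotients. If $Q_i$ has a regular element, then a suitable $p^j$-th power of it is a regular element of $M_i$, and we lift it to an element $h_i$ of $\bigcap_{j \neq i} N_j$. The product $g_0$ of the $h_i$ satisfies the hypothesis of proposition \ref{simult}. Let $L/K$ be the extension afforded by that proposition.

Suppose that $G^u$ is not open for some $u$. The group $G/G^u$ is then an infinite finitely generated pro-$p$ group, and such a group has a just infinite quotient $Q$. (This follows from Zorn's lemma: if the union of a chain of subgroups is dense in an open subgroup $U$, then one of them maps onto the finite Frattini quotient of $U$, and is equal to $U$.) We have $Q^u = \{1\}$, so that $Q$ is none of the $Q_i$. It is therefore an infinite $p$-adic analytic group, and the Galois group of a totally ramified extension of $K$. By Sen's theorem \cite{Sen}, $Q^u$ is open, which is a contradiction.
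\end{proof}

Let $\{\gamma_i(G)\}_{i \geq 1}$ be the lower central series of $G$. Recall that $G$ has \emph{finite width} if there exists $b$ such that $[\gamma_i(G):\gamma_{i+1}(G)] \leq p^b$ for all $i$.

\begin{prop}\label{width}
If $G$ is a pro-$p$ group that is just infinite or has finite width, then it satisfies the hypothesis of theorem \ref{apf}.
\end{prop}

\begin{proof}
A just infinite group is not elementary abelian, so that its Frattini subgroup is open. It is therefore finitely generated, and it is its only just infinite quotient.

If $G$ has finite width, then $G^{\ab}$ is finite and $G$ is finitely generated. Let $Q_1,\dots,Q_s$ be as in lemma \ref{indep}. We can replace $G$ by its image in $\prod_i Q_i$, and then $G$ contains the open normal subgroup $\prod_i M_i$. This subgroup contains $\gamma_c(G)$ for some $c$. Let $M_{i,0}=M_i$ and $M_{i,m+1} = [M_{i,m},Q_i]$. In a pro-$p$ group, such a sequence decreases strictly as long as it is nontrivial, so that $[M_i:M_{i,m}] \geq p^m$. Since $\gamma_{c+m}(G) \subset \prod_i M_{i,m}$, we get $p^{sm} \leq p^{b(c+m)}$ for all $m$, and hence $s \leq b$.
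\end{proof}

This proves theorem A.

\begin{rema}\label{fon}
The field $K$ of theorem \ref{apf} has residue field $\Fp$. If $G$ is infinite, its action on the field of norms of $L/K$ (see \cite{W83}) therefore gives an embedding of $G$ in $\Nott$ that comes from an extension in characteristic zero. Embeddings of this kind are asked for at the end of \S 5 of \cite{Fes}.
\end{rema}

\section{The Nottingham group}
\label{nottsec}

The goal of this {\S} is theorem C. The group $\Nott$ is just infinite, and it is generated by two elements if $p \neq 2$ (see \S 1 of \cite{Fes} and \cite{Cam}, as well as \cite{Heg} for $p=2$).

\begin{theo}\label{nottsen}
There exist a $p$-adic field $K$, a totally ramified APF extension of $K$ with Galois group $\Nott$, and $v_0 \geq 0$, such that $\min \{ i(\sigma), \ \sigma \in \Nott^{v_0+je_K} \} = p^{j+1}$ for all $j \geq 0$.
\end{theo}

\begin{proof}
The space $W = \Fp\dcroc{t}$, with its $t$-adic filtration, is a filtered $\Nott$-module. Let $g(t) = t+t^{p+1}$. We have $(g-1)(t^m) \equiv mt^{m+p} \bmod t^{m+p+1}$, so that $g-1$ raises valuations by $p$ and $(g-1)^m(t)$ has valuation $1+mp$ for all $m$. In particular, $i(g^{p^j}) = p^{j+1}$.

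Let $g_1,\dots,g_d$ be generators of $\Nott$, take $n$ such that $p^n>2p$, and consider the extension of $K=K_n$ defined by $\rho_g$. If $\sigma \in F^{u_{n+j}}$ and $\eta(\sigma) = p^{n+j}b$, then by proposition \ref{domin},
\[ \rho_g(\sigma)(t) \equiv g^{p^jb}(t) \bmod t^{p^{j+1}+2}. \]
The depth of $\rho_g(\sigma)$ is therefore at least $p^{j+1}$, with equality if $b=1$. We conclude by lemma \ref{renum} and the fact that $\Nott$ is just infinite.
\end{proof}

In order to realize $\Nott$ over a given field, we prove an analogue of proposition \ref{nodense}. The corresponding result for discrete words is due to Szegedy (see \cite{Sze}), but the elements of ramification groups are pro-$p$ words. The idea of the proof is that a suitable power of $t$ behaves like a scalar parameter.

\begin{prop}\label{nottword}
Let $w$ be an element of the free pro-$p$ group on $x_1,\dots,x_d$, whose image in the abelianization is nontrivial. The set of the $(g_1,\dots,g_d) \in \Nott^d$ such that $w(g_1,\dots,g_d)=1$ has empty interior.
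\end{prop}

\begin{proof}
Suppose that $w$ is trivial on a neighborhood of $(g_1,\dots,g_d)$. We show that $w(f_1,\dots,f_d)=1$ for all $f_1,\dots,f_d \in \Nott$. This gives a contradiction, since we can take one of the $f_l$ to be of infinite order and the other ones to be trivial.

If $B$ is a commutative $\Fp$-algebra, let $\Nott(B)$ be the group of the $B$-automorphisms of $B\dcroc{t}$ given by substitutions $t \mapsto t+\mathrm{O}(t^2)$. Its image in the automorphism group of $B[t]/t^m$ is nilpotent of $p$-power exponent. We can therefore evaluate $w$ on $\Nott(B)^d$, and this is functorial in $B$. Let $h_l \in \Nott(\Fp[\lambda])$ be given by
\[ h_l(t) = g_l(t)+\lambda \cdot (f_l(t)-g_l(t)). \]
It is enough to show that $w(h_1,\dots,h_d)=1$, since we can then set $\lambda=1$.

Write $g_l(t) = t \cdot b_l(t)$, and let $\alpha_l$ be the automorphism of $\Lambda = \Fp\dcroc{t,s,\lambda}$ given by
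\[ \alpha_l(t) = h_l(t), \qquad \alpha_l(s) = s \cdot b_l(s), \qquad \alpha_l(\lambda) = \lambda \cdot \frac{b_l(s\lambda)}{b_l(s)}. \]
The $\alpha_l$ belong to the pro-$p$ group of the automorphisms of $\Lambda$ that are tangent to the identity. They preserve $s\Lambda$, and on $\Lambda/s\Lambda$ they fix $\lambda$ and induce the $h_l$. It is therefore enough to show that $y = w(\alpha_1,\dots,\alpha_d)(t)-t$ is zero.

Let $P$ be a large power of $p$, and let $\iota : \Lambda \to \Fp\dcroc{t}$ be the map that fixes $t$ and sends $s$ to $t^P$ and $\lambda$ to $t^{P^2-P}$. Let $g_l' \in \Nott$ be given by $g_l'(t) = \iota(h_l(t))$. We have $g_l'(t) = t \cdot c_l(t)$ with $c_l \equiv b_l \bmod t^{P^2-P}$, so that $w(g_1',\dots,g_d')=1$ if $P$ is large enough. Let $m = P^3-P^2$. Modulo $t^m$, we have $c_l(t)^P \equiv b_l(t^P)$ and $c_l(t)^{P^2} \equiv b_l(t^{P^2})$, and hence
\[ g_l'(\iota(s)) = t^P c_l(t)^P \equiv \iota(\alpha_l(s)), \qquad g_l'(\iota(\lambda)) = t^{P^2-P} \frac{c_l(t)^{P^2}}{c_l(t)^P} \equiv \iota(\alpha_l(\lambda)). \]
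The map $\Lambda \to \Fp[t]/t^m$ induced by $\iota$ therefore intertwines $\alpha_l$ and $g_l'$ for all $l$. This implies that $\iota(y) \equiv 0 \bmod t^m$.

If $y \neq 0$, let $\lambda^i s^j t^k$ be the monomial of $y$ for which $(i,j,k)$ is lexicographically least. If $P$ is large enough, the images under $\iota$ of all the other monomials of $y$ have larger degree, so that $\val_t(\iota(y)) = i(P^2-P)+jP+k < m$. Hence $y=0$.
\end{proof}

\begin{theo}\label{nottall}
If $p \neq 2$, then every $p$-adic field $K$ has an APF extension with Galois group $\Nott$.
\end{theo}

\begin{proof}
By the results recalled at the beginning of \S \ref{freesec}, $G_K$ has a free pro-$p$ quotient $F$ of rank $2$. The group $F^{\ab} = \Zp^2$ is not procyclic, so that the image of $\OO_K^\times$ in it under the reciprocity map is infinite. The higher unit groups have finite index in $\OO_K^\times$. For every integer $u \geq 1$, there is therefore some $w_u \in F^u$ whose image in $F^{\ab}$ is nontrivial.

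The surjections form a nonempty open subset of $\Hom(F,\Nott) = \Nott \times \Nott$. By proposition \ref{nottword} and Baire's theorem, one of them is nontrivial on every $w_u$. The corresponding extension is deeply ramified, and it is APF since $\Nott$ is just infinite.
\end{proof}

We do not know whether the field $K$ in theorems A and B can be chosen to depend only on $p$ and on the number of generators of $G$.

\end{document}
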